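\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Hp}{\widehat{\mathbb{H}}}
\newcommand{\DG}{\mathcal{D}(\mathcal{G})}
\newcommand{\OG}{\mathcal{O}_{\mathcal{G}}}
\newcommand{\KG}{\mathcal{K}_{\mathcal{G}}}
\newcommand{\cc}{C_c^\infty}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\hy}{\mathrm{hyp}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{The Green-Julg theorem for non-proper ample groupoids}
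\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Green-Julg theorem in equivariant periodic cyclic homology beyond proper groupoids. For every ample Hausdorff groupoid we construct an assembly map from the equivariant theory of a universal proper space to the elliptic part of the periodic cyclic homology of crossed products. It is an isomorphism for all coefficient algebras if and only if the groupoid has finite homological dimension. For proper coefficient algebras it computes the entire periodic cyclic homology of the crossed product, with no assumption on the groupoid.
\end{abstract}

\maketitle

\section{Introduction}

The Green-Julg theorem identifies equivariant $K$-theory for a compact group with the ordinary $K$-theory of crossed products. It was extended to proper groupoids by Tu \cite{Tu}. In the absence of properness the two sides are compared by the Baum-Connes assembly map \cite{BCH}, in which the unit space is replaced by a universal space for proper actions. For discrete groups and proper coefficient algebras this map is an isomorphism, a fact known as the generalised Green-Julg theorem \cite{GHT}.

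Pagliuca and Voigt \cite{PV} introduced bivariant equivariant periodic cyclic homology $HP^\G_*$ for ample Hausdorff groupoids $\G$, and proved a Green-Julg theorem for it. If $\G$ is proper and its orbit space $Z$ is paracompact, their result \cite[Theorem 6.1]{PV} gives an isomorphism
\begin{equation}\label{eq:PV}
HP^\G_*(\cc(\G^{(0)}),A)\cong HP^{\cc(Z)}_*(\cc(Z),A\rtimes\G)
\end{equation}
for all $\G$-algebras $A$.

The purpose of this paper is to remove both hypotheses, and to determine exactly how far the theorem then extends. For an arbitrary ample groupoid we consider the pro-algebra $\Pol(Y)$ of piecewise polynomial functions on a universal proper $\G$-complex $Y$, and we construct an assembly map
$$
\mu_A: HP^\G_*(\Pol(Y),A)\rightarrow HP_*(A\rtimes\G)_\el .
$$
Its target is the contribution of the isotropy of finite order to the periodic cyclic homology of $A\rtimes\G$. Our main result, Theorem \ref{main}, says that $\mu_A$ is an isomorphism for all $A$ if and only if $\G$ has finite homological dimension over $\C$. We obtain an isomorphism
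$$
HP^\G_*(\Pol(Y),A)\cong HP_*(A\rtimes\G)
$$
with the full periodic cyclic homology in two situations. In the first, $A$ is proper and $\G$ is arbitrary. In the second, $A$ is arbitrary and $\G$ is of finite dimension and satisfies a cocycle condition, which is empty if all isotropy groups are torsion. If $\G$ is proper and $Z$ is compact one can take $\Pol(Y)=\cc(\G^{(0)})$, and \eqref{eq:PV} follows quickly for all paracompact $Z$.

One reason for wanting such a result is the relation between $K$-theory and groupoid homology, which also motivates \cite{PV}. The groupoids of interest there are rarely proper. Our theorem applies, with arbitrary coefficients, to actions of $\Z^k$ and of hyperbolic groups on totally disconnected spaces, and to Deaconu-Renault groupoids of any rank. For trivial coefficients we show that the source of $\mu_A$ is the groupoid homology of the torsion isotropy, the invariant which enters the revised rational HK-conjecture of Deeley and Willett \cite{DW}, see also \cite{PY}.

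The role of the dimension can be described simply. Both sides of $\mu_A$ are computed by the same double complex, one direction of which is a resolution by simplicial chains on fixed point sets. The source uses direct sums in this direction and the target uses direct products. To show that the difference is visible whenever the dimension is infinite, we encode a suitable $\G$-module in a bundle of commutative group algebras.

Several ingredients have a long history. The decomposition of the cyclic homology of crossed products according to conjugacy classes, and its description by group or groupoid homology, are due to Burghelea \cite{Bu}, Nistor \cite{Ni}, Brylinski and Nistor \cite{BN} and Crainic \cite{Cr}. Steinberg algebras are treated in \cite{ACM}. Section \ref{sec:crossed} adapts these methods to the complexes of \cite{PV}. For discrete groups, homotopy theoretic assembly maps in Hochschild and cyclic homology were analysed by L\"uck and Reich \cite{LR}, and with proper coefficients by Corti\~nas and Ellis \cite{CE}. Ellis and Rodr\'iguez Cirone \cite{ER} use polynomial functions on simplicial sets to express the source of the $KH$-assembly map by algebraic $kk^G$-theory. Gastaldi \cite{Ga} has recently obtained a stable version of Dirac induction in periodic cyclic homology for almost connected Lie groups. The work closest to ours is Voigt's computation of $HP^G_*$ for algebras of smooth functions on finite dimensional simplicial complexes acted on by a totally disconnected group \cite{V2}. Our Theorem \ref{derham} is a polynomial version, for groupoids, of the de Rham theorem underlying that computation. We know of no earlier comparison of $HP^\G_*$ with the periodic cyclic homology of crossed products for groupoids which are neither proper nor discrete. As far as we know, our criterion is new for discrete groups too.

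Two limitations should be mentioned. As in \cite{PV}, groupoids are Hausdorff. Moreover, the contribution of the isotropy of infinite order is not reached by $\mu_A$. It can be nonzero already for group algebras \cite{EM}, and we give only sufficient conditions for its vanishing.

The paper is structured as follows. Section \ref{sec:prelim} contains notation, two lemmas on proper actions, and the results from \cite{PV} on which we rely. In section \ref{sec:crossed} we express the periodic cyclic homology of crossed products through equivariant differential forms. Section \ref{sec:complexes} introduces proper $\G$-complexes and computes the Hodge towers of their function algebras. In section \ref{sec:GJ} we prove the main theorem, deduce \eqref{eq:PV}, and discuss examples.

All vector spaces are complex and all tensor products are algebraic. Algebras need not be unital. Groupoids, and the spaces on which they act, are Hausdorff, locally compact and totally disconnected. No countability assumptions are made.

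\section{Preliminaries}\label{sec:prelim}

In this section we set up notation, following \cite{PV} where possible. We fix an ample groupoid $\G$ with Steinberg algebra $\DG$, and we abbreviate $X=\G^{(0)}$ and $R=\cc(X)$. Here $\cc$ denotes locally constant functions with compact support.

\subsection{Modules and sheaves}

A $\G$-module is an essential left $\DG$-module. A $\G$-algebra is an algebra object for the tensor product $\otimes_R$ with the diagonal action, and its unitarisation is $A^+=A\oplus R$.

Let $W$ be a $\G$-space, with fibres $W_x$ over $x\in X$. Taking compactly supported sections identifies equivariant sheaves on $W$ with $\G\ltimes W$-modules \cite{St}, that is, with $\G$-modules carrying a compatible essential action of $\cc(W)$. Exactness and tensor products over $\cc(W)$ can be checked on stalks, so every essential $\cc(W)$-module is flat. We usually describe maps by their effect on stalks. If $f:V\rightarrow W$ is \'etale then $\cc(V)$ has stalks $\C[f^{-1}(w)]$, and we write $f_*$ for summation over the fibres.

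Let $\G_{ad}$ be the space of loops in $\G$ with the conjugation action, and put $\OG=\cc(\G_{ad})$ and $A(\G)=\OG\rtimes\G$. The $\G$-anti-Yetter-Drinfeld modules of \cite{PV}, called AYD-modules below, are the $\G\ltimes\G_{ad}$-modules. The canonical automorphism $T$ of such a module $M$ acts on the stalk $M_g$ by $g^{-1}$, and it commutes with all morphisms.

If $\Sigma\subseteq\G_{ad}$ is invariant and either open or closed we set $M|_\Sigma=\cc(\Sigma)\otimes_{\OG}M$. This is an exact functor of $M$. The set $\G_\el$ of loops of finite order is open, because $X$ is open in $\G$. Its complement in $\G_{ad}$ is denoted $\G_\hy$. Writing $M_\el$ and $M_\hy$ for the corresponding restrictions, we have an exact sequence
\begin{equation}\label{eq:ellhyp}
0\rightarrow M_\el\rightarrow M\rightarrow M_\hy\rightarrow0 .
\end{equation}

\subsection{Groupoid homology}

The space of coinvariants $M_\G=R\otimes_{\DG}M$ of a $\G$-module $M$ is the quotient of $M$ by the span of all $\chi_U\cdot m-\chi_{s(U)}\cdot m$, where $U$ is a compact open bisection. The homology of $\G$ with coefficients in $M$ is
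$$
H_p(\G,M)=\Tor_p^{\DG}(R,M).
$$
It is computed by the bar complex of \cite{CM}. We say that $\G$ has \emph{finite homological dimension} if there exists $d$ such that $H_p(\G,M)=0$ for all $p>d$ and all $\G$-modules $M$.

If $M$ is an AYD-module then $T$ induces the identity on $M_\G$. Indeed, $M$ is spanned by elements $m$ supported in a compact open bisection $U$, and for these $T(m)=\chi_{U^{-1}}\cdot m$ and $m=\chi_{r(U)}\cdot m$.

For any $\G$-module $M$, the module $\DG\otimes_RM$ with the diagonal action is isomorphic to the module induced from the $R$-module $M$. It is therefore flat over $\DG$.

\subsection{Proper actions}

A $\G$-space $W$ is proper if $\G\ltimes W$ is a proper groupoid, and $\G$-compact if $W=\G\cdot K$ for a compact set $K$. Proper spaces have finite stabilisers, and a $\G$-space which maps equivariantly to a proper one is proper. An equivariant map from a $\G$-compact space to a proper space is a proper map. In particular, $\G$-compact invariant open subsets of a proper space are closed.

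If $W$ is proper and $\G\backslash W$ is paracompact there exists a locally constant cut-off function $c$ on $W$ by \cite[Proposition 2.12]{PV}. This means that $\sum_{\gamma\in\G^x}c(\gamma^{-1}w)=1$ for $w\in W_x$, and that $\{(\gamma,w)\mid w\in K,\ c(\gamma^{-1}w)\neq0\}$ is compact for compact $K\subseteq W$. If $W$ is $\G$-compact then $c$ can be taken with compact support.

\begin{lemma}\label{flat}
Let $W$ be a proper $\G$-space. Then every $\G\ltimes W$-module $M$ is flat over $\DG$.
\end{lemma}

\begin{proof}
The module $M$ is the directed union of its submodules $\chi_VM$, where $V\subseteq W$ is invariant, open and $\G$-compact. We may thus assume that $W$ has a cut-off function $c$. Viewing elements of $M$ as sections over $W$, send $m$ to the section $(\gamma,w)\mapsto c(\gamma^{-1}w)m(w)$. This is an equivariant map $M\rightarrow\DG\otimes_RM$, and summation over $\gamma$ is an equivariant left inverse. Hence $M$ is a direct summand of a flat module.
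\end{proof}

\begin{lemma}\label{norm}
Let $V$ be a proper $\G$-compact space with an equivariant \'etale map $q:V\rightarrow\G_{ad}$. Then there is an isomorphism
$$
(\cc(V)\otimes_{\OG}N)_\G\cong\Hom_{A(\G)}(\cc(V),N),
$$
natural in the AYD-module $N$. If $f:V'\rightarrow V$ is an equivariant map over $\G_{ad}$ between two such spaces, then $f_*\otimes\id$ corresponds to composition with $f^*$.
\end{lemma}

\begin{proof}
The module $\cc(V)\otimes_{\OG}N$ consists of the compactly supported sections of $q^*N$. Morphisms $\cc(V)\rightarrow N$ correspond to invariant sections $\sigma$ of $q^*N$, via $h\mapsto q_*(h\sigma)$. For a compactly supported section $\xi$ put
$$
\nu(\xi)(v)=\sum_{\gamma\in\G^x}\gamma\cdot\xi(\gamma^{-1}v),\qquad v\in V_x .
$$
By properness this is a well-defined invariant section, and it depends only on the class of $\xi$ in the coinvariants. Let $c$ be a compactly supported cut-off function. Then $\nu(c\sigma)=\sigma$ for invariant $\sigma$. Conversely, $(\gamma,v)\mapsto c(v)\,\gamma\cdot\xi(\gamma^{-1}v)$ is a compactly supported section over $\G\ltimes V$. Its push-forward along the range map is $c\nu(\xi)$. Its push-forward along the source map, after translating by $\gamma^{-1}$, is $\xi$. The two push-forwards have the same class in the coinvariants, so $\nu$ is bijective. The last claim holds because $\nu$ commutes with $f_*$ and $f_*(f^*(h)\sigma)=hf_*(\sigma)$.
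\end{proof}

\subsection{Paramixed complexes}

A paramixed complex is a sequence $M=(M_j)_{j\geq0}$ of AYD-modules with operators $b$ and $B$ of degrees $-1$ and $1$ such that $b^2=B^2=0$ and $bB+Bb=\id-T$. We write $HH_j(M)$ for its homology with respect to $b$. A morphism which induces isomorphisms on all $HH_j$ is called a \emph{Hochschild equivalence}.

The Hodge tower $\theta M$ is the projective system of the modules
$$
\theta^mM=M_0\oplus\cdots\oplus M_{m-1}\oplus M_m/bM_{m+1},
$$
graded by parity and equipped with $\partial=b+B$. These are paracomplexes, meaning that $\partial^2=\id-T$. As a pro-module, $\theta M$ is isomorphic to $(M_0\oplus\cdots\oplus M_m)_m$. For pro-paracomplexes $P=(P_i)$ and $N=(N_k)$ the space
$$
\Hom_{A(\G)}(P,N)=\varprojlim_k\varinjlim_i\Hom_{A(\G)}(P_i,N_k)
$$
is a supercomplex with differential $\phi\mapsto\phi\partial-(-1)^{|\phi|}\partial\phi$. The same terminology applies to mixed complexes of vector spaces, where $T=\id$. For these we put $HP_*(M)=H_*(\prod_jM_j,b+B)$.

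\begin{lemma}\label{perturb}
If a morphism $f:M\rightarrow M'$ of paramixed complexes is a homotopy equivalence with respect to $b$, then $\theta f$ is a homotopy equivalence. In particular, Hochschild equivalences between mixed complexes of vector spaces induce isomorphisms in $HP_*$.
\end{lemma}

\begin{proof}
The mapping cone $Q$ of $f$ is a paramixed complex with a contraction $h$ for $b$, and $\theta Q$ is isomorphic to the cone of $\theta f$. On $\theta Q$ we have $[\partial,h]=\id+[B,h]$. This operator is invertible because $[B,h]$ raises degrees by two. It commutes with $\partial$ because $h$ commutes with $\partial^2=\id-T$. Hence $h[\partial,h]^{-1}$ contracts $\theta Q$.
\end{proof}

We will also use the following consequence of the Milnor sequence \cite[Theorem 3.5.8]{We}. A levelwise quasi-isomorphism between Mittag-Leffler towers of supercomplexes induces a quasi-isomorphism of the inverse limits.

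\subsection{Equivariant periodic cyclic homology}

For a $\G$-algebra $A$ let $C^\G_n(A)=\OG\otimes_RA^{\otimes_Rn+1}$. Its stalk at $g\in\G^x_x$ is $A_x^{\otimes n+1}$. For $i<n$ let $d_i$ be the map which multiplies the entries $a_i$ and $a_{i+1}$, and put
$$
t(a_0\otimes\cdots\otimes a_n)=(-1)^n(g^{-1}\cdot a_n)\otimes a_0\otimes\cdots\otimes a_{n-1},\qquad d_n=(-1)^nd_0t .
$$
As usual, $b=\sum_{i\leq n}(-1)^id_i$ and $b'=\sum_{i<n}(-1)^id_i$. The paramixed complex of equivariant differential forms is $\Omega^n_\G(A)=C_n^\G(A)\oplus C^\G_{n-1}(A)$, where the summands consist of the forms $a_0da_1\cdots da_n$ and $da_1\cdots da_n$, respectively. Its operators are
\begin{equation}\label{eq:bB}
b(y,z)=(by+(\id-t)z,-b'z),\qquad B(y,z)=\Bigl(0,\sum_{i=0}^nt^iy\Bigr).
\end{equation}
Thus $(\Omega_\G(A),b)$ is the cone of $\id-t:(C^\G(A),b')\rightarrow(C^\G(A),b)$.

The $\G$-algebra $\KG=\DG\otimes_R\DG$ has as its stalk at $x$ the algebra of finite matrices indexed by $\G^x$. We denote the matrix units by $e(\alpha,\beta)$, so that $\gamma\cdot e(\alpha,\beta)=e(\gamma\alpha,\gamma\beta)$. We abbreviate
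$$
\M(A)=\Omega_\G(A\otimes_R\KG).
$$
These constructions extend levelwise to pro-$\G$-algebras.

The groups $HP^\G_*$ are defined in \cite[Definition 4.13]{PV} using $X$-complexes of periodic tensor algebras. By \cite[Theorem 4.12]{PV} these are homotopy equivalent to Hodge towers. The equivalence is given by universal formulas, see \cite[Theorem 8.6]{V1}, and so it is natural. In terms of Hodge towers, the definition and \cite[Theorems 5.3 and 5.11]{PV} read as follows.

\begin{thm}[Pagliuca-Voigt]\label{PVfacts}
Let $\G$ be an ample groupoid.
\begin{enumerate}
\item For pro-$\G$-algebras $A,A'$ we have
$$
HP^\G_*(A,A')\cong H_*(\Hom_{A(\G)}(\theta\M(A),\theta\M(A'))).
$$
\item Smoothly homotopic equivariant homomorphisms, in particular polynomially homotopic ones, induce homotopic maps on $\theta\M(-)$.
\item If $0\rightarrow J\rightarrow E\rightarrow Q\rightarrow0$ is an extension of $\G$-algebras with an equivariant linear splitting, then the canonical map from $\theta\M(J)$ to the kernel of $\theta\M(E)\rightarrow\theta\M(Q)$ is a homotopy equivalence.
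\end{enumerate}
\end{thm}

If the splitting in (3) is a homomorphism, then $\theta\M(J)\oplus\theta\M(Q)\rightarrow\theta\M(E)$ is a homotopy equivalence. We refer to this as split exactness.

\section{Crossed products}\label{sec:crossed}

In this section we describe the periodic cyclic homology of $A\rtimes\G$ in terms of $\M(A)$. We then give two criteria for the vanishing of its hyperbolic part.

\subsection{The elliptic and hyperbolic parts}

Let $A$ be a $\G$-algebra. The crossed product $D=A\rtimes\G$ is the space of compactly supported sections of $r^*A$ over $\G$. Writing $a\gamma$ for $a\in A_{r(\gamma)}$ placed at $\gamma$, the product is $(a\gamma)(a'\gamma')=a(\gamma\cdot a')\,\gamma\gamma'$.

Let $C_n(D/R)$ be the quotient of $D^{\otimes_Rn+1}$ by all commutators with $R$. It consists of the compactly supported sections over
$$
\mathcal{B}_n=\{(\gamma_0,\dots,\gamma_n)\text{ composable}\mid\gamma_0\cdots\gamma_n\in\G_{ad}\}
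$$
of the sheaf with stalks $A_{r(\gamma_0)}\otimes\cdots\otimes A_{r(\gamma_n)}$. It carries the usual face maps and cyclic operator, so that \eqref{eq:bB} defines a mixed complex $\Omega(D/R)$. This is a quotient of the mixed complex $\Omega(D)$ of noncommutative forms, which computes $HP_*(D)$.

Let $\Sigma\subseteq\G_{ad}$ be invariant and open or closed. Taking sections over the set where $\gamma_0\cdots\gamma_n\in\Sigma$ gives spaces $C_n(D/R)_\Sigma$ and a mixed complex $\Omega(D/R)_\Sigma$. This is the customary localisation at $\Sigma$, compare \cite{BN}, \cite{Cr}.

\begin{dfn}\label{defloc}
We define $HP_*(A\rtimes\G)_\Sigma$ to be the kernel of the split surjection
$$
HP_*(\Omega(A^+\rtimes\G/R)_\Sigma)\rightarrow HP_*(\Omega(R\rtimes\G/R)_\Sigma).
$$
For $\Sigma=\G_\el$ and $\Sigma=\G_\hy$ we obtain the elliptic part $HP_*(A\rtimes\G)_\el$ and the hyperbolic part $HP_*(A\rtimes\G)_\hy$.
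\end{dfn}

We call $A$ \emph{locally unital} if every finite subset of $A$ lies in $eAe$ for some idempotent $e\in A$. The stalks $A_x$ then have the same property. So does $A\rtimes\G$, with idempotents taken from $A$. The algebras $R$ and $A^+$ are always locally unital.

\subsection{Descent}

Let $\lambda=r_*:\DG\rightarrow R$, and let $\E$ be the $\G$-module $\DG$ with the product $f\cdot h=\lambda(f)h$. This is a $\G$-algebra whose stalk at $x$ has a basis $[\beta]$, $\beta\in\G^x$, with $[\beta][\beta']=[\beta']$. Since $\lambda:\E\rightarrow R$ is a homomorphism it induces a map $\epsilon:C^\G(A\otimes_R\E)\rightarrow C^\G(A)$.

We define $\pi:C^\G(A\otimes_R\KG)\rightarrow C^\G(A\otimes_R\E)$ on the stalk at $g$ by
$$
\pi(a_0e(\alpha_0,\beta_0)\otimes\cdots\otimes a_ne(\alpha_n,\beta_n))=a_0[\beta_0]\otimes\cdots\otimes a_n[\beta_n]
$$
if $\alpha_0=g^{-1}\beta_n$ and $\alpha_{i+1}=\beta_i$ for all $i<n$, and by zero otherwise. This is restriction of sections to a closed invariant subset, hence a morphism of AYD-modules. The operator $t$ permutes the $n+1$ conditions cyclically. For $i<n$ the face $d_i$ imposes the condition $\alpha_{i+1}=\beta_i$ and preserves the others. It follows that $\pi$ commutes with $t$ and with all faces.

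\begin{lemma}\label{morita}
If $A$ is locally unital then $\pi$ and $\epsilon$ induce Hochschild equivalences
$$
\M(A)\rightarrow\Omega_\G(A\otimes_R\E)\rightarrow\Omega_\G(A).
$$
\end{lemma}

\begin{proof}
We work in the stalk at $g\in\G_x^x$. All three algebras have left local units, so the $b'$-complexes are acyclic and it suffices to treat the complexes $(C^\G,b)$.

Let $L$ be $A_x$ with the bimodule structure $a\cdot l\cdot a'=(g^{-1}\cdot a)la'$. Then $C^\G(A)_g$ is the Hochschild complex $C(A_x,L)$. It is the directed union of the complexes $C(eA_xe,e\cdot L\cdot e)$ for idempotents $e$, and these come from simplicial vector spaces. The complex $C^\G(A\otimes_R\E)_g$ is obtained by tensoring levelwise with $\C[(\G^x)^{n+1}]$, on which $d_i$ deletes the entry $\beta_i$. The latter simplicial vector space is a resolution of $\C$. Hence $\epsilon$ is a quasi-isomorphism by the Eilenberg-Zilber theorem.

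Replacing $e(\alpha_0,\beta_0)$ by $e(g\alpha_0,\beta_0)$ in the first tensor factor identifies $C^\G(A\otimes_R\KG)_g$ with $C(A_x\otimes(\KG)_x,L\otimes(\KG)_x)$, and $\epsilon\pi$ with the generalised trace map. For unital algebras and matrices of finite size this map is a quasi-isomorphism \cite[Theorem 1.2.4]{Lo}. Passing to the directed union over idempotents $e$ and finite subsets of $\G^x$ shows that $\epsilon\pi$ is a quasi-isomorphism, and hence so is $\pi$.
\end{proof}

\begin{lemma}\label{coinv}
For every $\G$-algebra $A$ there is a natural isomorphism of mixed complexes
$$
(\Omega_\G(A\otimes_R\E)|_\Sigma)_\G\cong\Omega(A\rtimes\G/R)_\Sigma .
$$
If $A$ is locally unital then $\Omega(A\rtimes\G)\rightarrow\Omega(A\rtimes\G/R)$ is a Hochschild equivalence.
\end{lemma}

\begin{proof}
Write $D=A\rtimes\G$. The module $C^\G_n(A\otimes_R\E)$ consists of compactly supported sections over the space of tuples $(g,\beta_0,\dots,\beta_n)$ with $g\in\G^x_x$ and $\beta_i\in\G^x$ for some $x$. Put $\beta_{-1}=g^{-1}\beta_n$ and $\gamma_i=\beta_{i-1}^{-1}\beta_i$. The coordinates $(\beta_{-1},\gamma_0,\dots,\gamma_n)$ identify this space with $\G\times_X\mathcal{B}_n$, where $\G$ acts by translation on the first factor only. Moreover $g=\beta_{-1}\gamma_0\cdots\gamma_n\beta_{-1}^{-1}$. Consequently $C^\G_n(A\otimes_R\E)|_\Sigma$ is induced from $C_n(D/R)_\Sigma$, and
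$$
a_0[\beta_0]\otimes\cdots\otimes a_n[\beta_n]\mapsto(\beta_{-1}^{-1}\cdot a_0)\gamma_0\otimes\cdots\otimes(\beta_{n-1}^{-1}\cdot a_n)\gamma_n
$$
is an isomorphism on coinvariants. It commutes with $d_i$ for $i<n$ because
$$
(\beta_{i-1}^{-1}\cdot a_i)\gamma_i\,(\beta_i^{-1}\cdot a_{i+1})\gamma_{i+1}=(\beta_{i-1}^{-1}\cdot(a_ia_{i+1}))\,\beta_{i-1}^{-1}\beta_{i+1}.
$$
The operator $t$ replaces $(\beta_{-1},\dots,\beta_n)$ by $(g^{-1}\beta_{n-1},\beta_{-1},\dots,\beta_{n-1})$ and moves $g^{-1}\cdot a_n$ to the front. This corresponds to the cyclic operator of $C_n(D/R)$, which proves the first claim.

Now let $A$ be locally unital. The idempotents of $A$ commute with $R$ and provide local units for $D$, so the $b'$-complexes of $C(D)$ and $C(D/R)$ are acyclic. Likewise, the bar complexes $D^{\otimes n+2}$ and $D^{\otimes_Rn+2}$ are resolutions of $D$. Both consist of flat $D$-bimodules, since every essential $R$-bimodule is a flat module over $\cc(X\times X)$. Tensoring them with $D$ over $D\otimes D^{op}$ shows that $C(D)\rightarrow C(D/R)$ is a quasi-isomorphism for $b$.
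\end{proof}

\begin{thm}[Descent]\label{descent}
For every $\G$-algebra $A$ there is a natural isomorphism
$$
HP_*(A\rtimes\G)_\Sigma\cong HP_*((\M(A)|_\Sigma)_\G).
$$
If $A$ is locally unital, both sides agree with $HP_*(\Omega(A\rtimes\G/R)_\Sigma)$. Moreover $HP_*(A\rtimes\G)_{\G_{ad}}\cong HP_*(A\rtimes\G)$ for all $A$, and there is an exact sequence
\begin{center}
\begin{tikzcd}
HP_0(A\rtimes\G)_\el\arrow[r]&HP_0(A\rtimes\G)\arrow[r]&HP_0(A\rtimes\G)_\hy\arrow[d]\\
HP_1(A\rtimes\G)_\hy\arrow[u]&HP_1(A\rtimes\G)\arrow[l]&HP_1(A\rtimes\G)_\el.\arrow[l]
\end{tikzcd}
\end{center}
\end{thm}

\begin{proof}
The modules $\M_j(A)|_\Sigma$ and $\Omega^j_\G(A\otimes_R\E)|_\Sigma$ are flat over $\DG$, because they are direct sums of modules with a tensor factor $\DG$. A quasi-isomorphism between bounded below complexes of flat modules remains one on coinvariants. For locally unital $A$, Lemmas \ref{perturb}, \ref{morita} and \ref{coinv} therefore give
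$$
HP_*((\M(A)|_\Sigma)_\G)\cong HP_*(\Omega(A\rtimes\G/R)_\Sigma).
$$
The left hand side is a split exact functor of $A$ by Theorem \ref{PVfacts}. Applying the isomorphism to $A^+$ and $R$ yields the first two claims.

The third claim follows from the second part of Lemma \ref{coinv} for $A^+$ and $R$, and from excision \cite{CQ} for the split extension $0\rightarrow A\rtimes\G\rightarrow A^+\rtimes\G\rightarrow R\rtimes\G\rightarrow0$. Finally, \eqref{eq:ellhyp} for $\M(A)$ consists of flat modules. It stays exact on coinvariants, and this gives the six-term sequence.
\end{proof}

\subsection{Vanishing of the hyperbolic part}

A $\G$-algebra is called \emph{proper} if it underlies a $\G\ltimes W$-algebra for some proper $\G$-space $W$. In this case there is a split extension
\begin{equation}\label{eq:properext}
0\rightarrow A\rightarrow A\oplus\cc(W)\rightarrow\cc(W)\rightarrow0,
\end{equation}
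whose middle term is the $\G\ltimes W$-unitarisation. The last two algebras are proper and locally unital.

\begin{lemma}\label{properHH}
If $A$ is proper and locally unital then $HH_j(\M(A))$ is flat over $\DG$ and $HH_j(\M(A))_\hy=0$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{morita} we may consider the homology of $(C^\G(A),b)$ instead. Letting $\cc(W)$ act on the entry $a_0$ makes this a complex of $\G\ltimes W$-modules, so its homology is flat by Lemma \ref{flat}.

With $L$ as in the proof of Lemma \ref{morita}, the homology at $g\in\G_x^x$ is $\Tor^{A_x\otimes A_x^{op}}_*(A_x,L)$. For $f\in\cc(W_x)$ the central multiplier $f\otimes1-1\otimes f$ annihilates $A_x$. Hence $f$ and $g^{-1}\cdot f$ act in the same way on homology. If $U\subseteq W_x$ is compact open and $gU\cap U=\emptyset$, then $\chi_U=\chi_U^2$ acts like $\chi_U\,(g^{-1}\cdot\chi_U)=0$. If $g$ has infinite order it has no fixed points, so such sets $U$ cover $W_x$ and the homology vanishes.
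\end{proof}

\begin{dfn}
A translation cocycle for $\G$ is a locally constant function $\ell(\gamma,g)\in\C$, defined for $g\in\G_\hy$ and $s(\gamma)=r(g)$, such that
$$
\ell(\gamma'\gamma,g)=\ell(\gamma',\gamma g\gamma^{-1})+\ell(\gamma,g)\qquad\text{and}\qquad\ell(g,g)\neq0 .
$$
\end{dfn}

If all isotropy groups are torsion then $\G_\hy$ is empty and such a cocycle exists trivially. The second case of the next result is an instance of the Cartan homotopy formula, compare \cite{Go}, \cite{Ni}.

\begin{prop}\label{hypvanish}
We have $HP_*(A\rtimes\G)_\hy=0$ if $A$ is proper, or if $\G$ admits a translation cocycle.
\end{prop}

\begin{proof}
Let $A$ be proper. By split exactness and \eqref{eq:properext} we may assume that $A$ is locally unital. Then $(\M(A)_\hy,b)$ is an acyclic complex of flat modules by Lemma \ref{properHH}. Its coinvariants are acyclic as well, and the claim follows from Lemma \ref{perturb} and Theorem \ref{descent}.

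Now let $\ell$ be a translation cocycle. The function $\ell(g,g)$ is invariant under conjugation, so after dividing by it we may assume $\ell(g,g)=1$. It suffices to show that the mixed complex $\Omega$ attached to $C=C(A^+\rtimes\G/R)_{\G_\hy}$ has $HP_*(\Omega)=0$. Let $w_i$ be the operator on $C_n$ of multiplication by
$$
\ell(\gamma_i,\gamma_{i+1}\cdots\gamma_n\gamma_0\cdots\gamma_i).
$$
The cocycle identity shows that $w_0+\cdots+w_n=\id$, and that the weight of a product of two adjacent arrows is the sum of their weights. Moreover $w_{i+1}t=tw_i$, with indices modulo $n+1$. Define $\rho:\Omega^n\rightarrow C_{n-1}$ by $\rho(y,z)=d_0w_1y+w_0z$. On $C_n$ for $n\geq2$ we find
$$
d_0w_1b=d_0d_0w_2-d_0d_1(w_1+w_2)+\sum_{i=2}^n(-1)^id_0d_iw_1=-bd_0w_1,
$$
and on $C_m$ for $m\geq1$ we find
\begin{align*}
d_0w_1(\id-t)-w_0b'&=d_0w_1-(-1)^md_mw_0-d_0(w_0+w_1)-\sum_{i=1}^{m-1}(-1)^id_iw_0\\
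&=-bw_0 .
\end{align*}
Hence $\rho b=-b\rho$. Furthermore, modulo the image of $\id-t$ we have
$$
\rho B(y,0)=w_0\sum_it^iy\equiv\sum_iw_iy=y .
$$
The cyclic homology of $C$ is the homology of $C/(\id-t)C$ by \cite[Theorem 2.1.5]{Lo}, so $\rho$ induces a left inverse of Connes' map $B:HC_{n-1}\rightarrow HH_n$. By Connes' exact sequence the periodicity operator $S$ is zero. The Milnor sequence now gives $HP_*(\Omega)=0$.
\end{proof}

\section{Proper $\G$-complexes}\label{sec:complexes}

In this section we introduce the pro-algebras $\Pol(Y)$ and compare their Hodge towers with simplicial cochains on fixed point sets.

\subsection{Complexes and polynomial functions}

\begin{dfn}
A proper $\G$-complex $Y$ is a sequence $(Y_p)_{p\geq0}$ of proper $\G$-spaces with \'etale anchor maps, together with equivariant face maps $d_i:Y_p\rightarrow Y_{p-1}$ satisfying the simplicial identities. It is called finite if the disjoint union of the $Y_p$ is $\G$-compact. It is called universal if for every $g\in\G_x^x$ of finite order the semi-simplicial set $Y_x^g$ of $g$-fixed simplices over $x$ has the complex homology of a point.
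\end{dfn}

Face maps are automatically \'etale. A subcomplex is a family of invariant open subsets which is closed under faces. Every proper $\G$-complex is the directed union of its finite subcomplexes. If $\G$ is proper then $X$, placed in degree zero, is universal.

\begin{lemma}
Every ample groupoid admits a universal proper $\G$-complex.
\end{lemma}

\begin{proof}
The space of $n$-tuples of arrows with a common range is a proper $\G$-space which is \'etale over $X$. The same holds for its quotient by the symmetric group. Let $Y_0$ be the disjoint union of these quotients for $n\geq1$. Let $Y_p$ be the fibre product of $p+1$ copies of $Y_0$ over $X$, with faces given by omitting an entry. If $g\in\G^x_x$ has order $n$ then the class of $(g,g^2,\dots,g^n)$ is fixed by $g$. Thus $Y_x^g$ consists of all tuples from a nonempty set, and is acyclic.
\end{proof}

Let $\C[\Delta^p]$ be the algebra of polynomial functions on the standard $p$-simplex, and let $\partial_i:\Delta^{p-1}\rightarrow\Delta^p$ be the face inclusions. Maps between finite complexes, as well as their face maps, are proper. For a finite complex $W$ we may therefore define the $\G$-algebra
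$$
\Pol(W)=\Bigl\{(f_p)\in\bigoplus_p\cc(W_p)\otimes\C[\Delta^p]\Bigm|(\id\otimes\partial_i^*)f_p=(d_i^*\otimes\id)f_{p-1}\text{ for all }p,i\Bigr\},
$$
which depends contravariantly on $W$. For an arbitrary proper $\G$-complex $Y$ we let $\Pol(Y)$ be the pro-$\G$-algebra $(\Pol(W))_W$, indexed by the finite subcomplexes of $Y$.

\subsection{Integration}

For a proper $\G$-space $V$ with \'etale anchor map put
$$
\widehat V=\{(g,v)\in\G_{ad}\times_XV\mid gv=v\},
$$
as in \cite{BC}. This is an open and closed subset of the fibre product, hence a proper $\G$-space which is \'etale over $\G_\el$. The projection $\widehat V\rightarrow V$ is a proper map, so $\widehat V$ is $\G$-compact if $V$ is. The stalk of $\cc(\widehat V)$ at $g\in\G_x^x$ is $\C[V_x^g]$, and therefore $T=\id$ on this module. For a finite complex $W$ we obtain a paracomplex
$$
\Co(W)=\bigoplus_p\cc(\widehat W_p),\qquad\delta=\sum_i(-1)^id_i^* .
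$$

Let $(g,y)\in\widehat W_p$ lie over $x$. Evaluation at $y$ is a $g$-equivariant homomorphism from the stalk of $\Pol(W)\otimes_R\KG$ to $\C[\Delta^p]\otimes(\KG)_x$. It extends to a map $\omega\mapsto\omega_y$ from noncommutative forms to polynomial differential forms on $\Delta^p$ with values in $(\KG)_x$, which is compatible with products and with $d$. Define $\tau_g(e(\alpha,\beta))$ to be $1$ if $\beta=g\alpha$ and $0$ otherwise. On matrix valued forms this satisfies
\begin{equation}\label{eq:trace}
\tau_g(\omega\eta)=(-1)^{|\omega||\eta|}\tau_g((g^{-1}\cdot\eta)\omega).
\end{equation}
We define morphisms of AYD-modules $I_W:\M_p(\Pol(W))\rightarrow\cc(\widehat W_p)$ by
$$
I_W(\omega)(g,y)=\frac1{p!}\int_{\Delta^p}\tau_g(\omega_y).
$$
We have $b(\omega da)=\pm(\omega a-(g^{-1}\cdot a)\omega)$, so \eqref{eq:trace} gives $I_Wb=0$. It also gives $\tau_g((B\omega)_y)=(p+1)d\tau_g(\omega_y)$ for $\omega$ of degree $p$. Hence $I_WB=\delta I_W$ by Stokes' theorem. Since $W$ has finite dimension we obtain a chain map $I_W:\theta\M(\Pol(W))\rightarrow\Co(W)$, natural in $W$.

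For complexes concentrated in degree zero the definition of $I_W$ makes sense without $\G$-compactness.

\begin{lemma}\label{dimzero}
Let $W$ be a proper $\G$-space with \'etale anchor map and paracompact orbit space. Then $I_W:\theta\M(\cc(W))\rightarrow\cc(\widehat W)[0]$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $D=\cc(W)\otimes_R\KG$ and let $c$ be a cut-off function on $W$. The stalk $D_x$ has the basis $\delta_ye(\alpha,\beta)$ with $y\in W_x$ and $\alpha,\beta\in\G^x$. Define $\nabla:D\rightarrow D\otimes_RD$ and $\iota:\cc(\widehat W)\rightarrow C_0^\G(D)$ by
\begin{align*}
\nabla(\delta_ye(\alpha,\beta))&=\sum_{\gamma\in\G^x}c(\gamma^{-1}y)\,\delta_ye(\alpha,\gamma)\otimes\delta_ye(\gamma,\beta),\\
\iota(\delta_{(g,y)})&=\sum_{\gamma\in\G^x}c(\gamma^{-1}y)\,\delta_ye(g^{-1}\gamma,\gamma).
\end{align*}
These formulas preserve local constancy and compact supports, and they are equivariant. The map $\nabla$ is a bimodule splitting of the multiplication, and $I_W\iota=\id$.

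Put $h=\nabla\otimes\id:C_n^\G(D)\rightarrow C^\G_{n+1}(D)$. Then $d_0h=\id$, and the bimodule property gives $d_{i+1}h=hd_i$ for $n\geq1$ and $0\leq i\leq n$. Thus $h$ is a contraction for $b'$, and $bh+hb=\id$ in positive degrees. In degree zero, $d_1h$ sends $\delta_ye(\alpha,\beta)$ to $\iota(\delta_{(g,y)})$ if $gy=y$ and $\beta=g\alpha$, and to zero otherwise. That is, $bh=\id-\iota I_W$. It follows that $I_W:\Omega_\G(D)\rightarrow\cc(\widehat W)[0]$ is a homotopy equivalence with respect to $b$, and we conclude by Lemma \ref{perturb}.
\end{proof}

Let us call a chain map $P\rightarrow P'$ of pro-paracomplexes an \emph{equivalence} if it induces a quasi-isomorphism on $\Hom_{A(\G)}(-,N)$ for every paracomplex $N$. Homotopy equivalences have this property. For a morphism between short exact sequences which split as sequences of pro-modules, if two of the three components are equivalences then so is the third, by the five lemma.

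\begin{thm}\label{derham}
For every finite proper $\G$-complex $W$ the map $I_W:\theta\M(\Pol(W))\rightarrow\Co(W)$ is an equivalence.
\end{thm}

\begin{proof}
We use induction on the dimension $n$ of $W$. The case $n=0$ is Lemma \ref{dimzero}. Let $n>0$ and let $W'$ be the $(n-1)$-skeleton of $W$.

Every compatible family of polynomials on the faces of $\Delta^n$ extends to $\Delta^n$, see \cite[Lemma 10.7]{FHT}. Fix a linear extension operator, and let $J_n\subset\C[\Delta^n]$ be the ideal of polynomials vanishing on the boundary. An element of $\Pol(W')$ determines, by pullback along the face maps, a function in $\cc(W_n)$ with values in such families. Applying the extension operator yields an equivariant linear splitting of
$$
0\rightarrow\cc(W_n)\otimes J_n\rightarrow\Pol(W)\rightarrow\Pol(W')\rightarrow0 .
$$
The kernel of the split surjection $\Co(W)\rightarrow\Co(W')$ is $\cc(\widehat W_n)[n]$, and $I_W$ restricts to a map
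$$
I':\theta\M(\cc(W_n)\otimes J_n)\rightarrow\cc(\widehat W_n)[n].
$$
By the inductive hypothesis and Theorem \ref{PVfacts}(3), the map $I_W$ is an equivalence if and only if $I'$ is.

Now $I'$ depends only on $n$ and on the $\G$-space $W_n$. We may therefore replace $W$ by the product $V$ of $W_n$ with the semi-simplicial $n$-simplex. Then $\Pol(V)=\cc(W_n)\otimes\C[\Delta^n]$, and $\Co(V)$ is the tensor product of $\cc(\widehat W_n)$ with the cochain complex of the simplex. Restriction to a vertex induces a homotopy equivalence on $\Co$. By Theorem \ref{PVfacts}(2) it also induces one on $\theta\M(\Pol(-))$. By naturality, $I_V$ is an equivalence because $I_{W_n}$ is.
\end{proof}

\section{The Green-Julg Theorem}\label{sec:GJ}

In this section we prove our main result.

\begin{thm}\label{main}
Let $\G$ be an ample groupoid and let $Y$ be a universal proper $\G$-complex. There is a map
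$$
\mu_A:HP^\G_*(\Pol(Y),A)\rightarrow HP_*(A\rtimes\G)_\el,
$$
natural in the $\G$-algebra $A$, with the following properties.
\begin{enumerate}
\item The map $\mu_A$ is an isomorphism for all $\G$-algebras $A$ if and only if $\G$ has finite homological dimension.
\item If $A$ is proper, or if $\G$ has finite homological dimension and admits a translation cocycle, then $\mu_A$ induces an isomorphism
$$
HP^\G_*(\Pol(Y),A)\cong HP_*(A\rtimes\G).
$$
\item For $A=\cc(\G^{(0)})$ the map $\mu_A$ identifies with the inclusion
$$
\bigoplus_{n\in\Z}H_{*+2n}(\G,\cc(\G_\el))\rightarrow\prod_{n\in\Z}H_{*+2n}(\G,\cc(\G_\el)).
$$
\end{enumerate}
\end{thm}

We begin with the double complex which computes both sides. For an AYD-module $M$ put
$$
F_p(M)=(\cc(\widehat Y_p)\otimes_{\OG}M)_\G,\qquad\partial_Y=\sum_i(-1)^i(d_i)_* .
$$
The modules $\cc(\widehat Y_p)\otimes_{\OG}M$ are flat over $\DG$ by Lemma \ref{flat}, and they depend exactly on $M$. Hence each $F_p$ is an exact functor.

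At $g\in\G_x^x$ these modules form the chain complex of $Y_x^g$ with coefficients in $M_g$. The set $Y_x^g$ is empty if $g$ has infinite order, and acyclic otherwise. They therefore form a flat resolution of $M_\el$, and
\begin{equation}\label{eq:resolution}
H_p(F_\bullet(M))\cong H_p(\G,M_\el).
\end{equation}
The canonical automorphism of $\cc(\widehat Y_p)\otimes_{\OG}M$ is $\id\otimes T$, so $F_p(T)=\id$. Thus $F_p$ turns paramixed complexes into mixed complexes. For a paramixed complex $M$ we define supercomplexes
$$
\Hs(M)=\prod_{j\geq0}\bigoplus_{p\geq0}F_p(M_j)\ \subseteq\ \Hp(M)=\prod_{j\geq0}\prod_{p\geq0}F_p(M_j),
$$
graded by the parity of $p+j$, with differential $\partial_Y-(-1)^{p+j}(b+B)$. They are the inverse limits of the towers of surjections $\bigoplus_pF_p(\theta^mM)$ and $\prod_pF_p(\theta^mM)$, respectively.

\begin{lemma}\label{twosides}
For every $\G$-algebra $A$ there are natural isomorphisms
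$$
HP^\G_*(\Pol(Y),A)\cong H_*(\Hs(\M(A))),\qquad HP_*(A\rtimes\G)_\el\cong H_*(\Hp(\M(A))).
$$
\end{lemma}

\begin{proof}
Write $M=\M(A)$ and $P=\theta\M(\Pol(Y))$. Let $W$ run through the finite subcomplexes of $Y$. By Lemma \ref{norm} we have
$$
\bigoplus_pF_p(\theta^mM)\cong\varinjlim_W\Hom_{A(\G)}(\Co(W),\theta^mM)
$$
as complexes. By Theorem \ref{derham} the maps $I_W$ induce a quasi-isomorphism from this complex to
$$
\varinjlim_W\Hom_{A(\G)}(\theta\M(\Pol(W)),\theta^mM)=\Hom_{A(\G)}(P,\theta^mM),
$$
compatibly with varying $m$. The latter tower is Mittag-Leffler, since as a tower of vector spaces it is pro-isomorphic to the tower of split surjections $\Hom_{A(\G)}(P,M_0\oplus\cdots\oplus M_m)$. Taking inverse limits and using Theorem \ref{PVfacts}(1) gives the first isomorphism.

For the second, augment $\Hp(M)$ by the terms $F_{-1}(M_j)=((M_j)_\el)_\G$, keeping the same formula for the differential $\partial$. The new terms form a complex with homology $HP_*(A\rtimes\G)_\el$, by Theorem \ref{descent}. It suffices to show that the augmented complex is acyclic.

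Each $(M_j)_\el$ is flat, so each augmented row $F_\bullet(M_j)$ is exact by \eqref{eq:resolution}. Choose linear contractions $h$ of the rows. Then $[\partial,h]=\id+k$, where $k$ raises $p$ by one and changes $j$ by $\pm1$. Every component of $\sum_n(-k)^n$ is a finite sum, so $\id+k$ is invertible on the full product. It commutes with $\partial$, and hence $h(\id+k)^{-1}$ is a contraction.
\end{proof}

We define $\mu_A$ to be the map induced by the inclusion $\Hs(\M(A))\subseteq\Hp(\M(A))$.

\begin{lemma}\label{compare}
The functors $\Hs$ and $\Hp$ send Hochschild equivalences to quasi-isomorphisms. If for each $j$ only finitely many of the groups $H_p(\G,HH_j(M)_\el)$ are nonzero, then $\Hs(M)\rightarrow\Hp(M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $Q=F_p(M)$. By exactness of $F_p$ we have $F_p(\theta^mM)=\theta^mQ$ and $F_p(HH_m(M))=HH_m(Q)$. The kernel of $\theta^mQ\rightarrow\theta^{m-1}Q$ is $bQ_m\oplus Q_m/bQ_{m+1}$, and $B$ acts on it by zero because $Bb=-bB$. It contains $HH_m(Q)$ as a subcomplex. The quotient is the cone of the isomorphism $b:Q_m/\ker(b)\rightarrow bQ_m$, whose canonical contraction commutes with $\partial_Y$.

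In view of \eqref{eq:resolution}, the $m$-th layers of the towers defining $\Hs(M)$ and $\Hp(M)$ thus have homology
$$
\bigoplus_pH_p(\G,HH_m(M)_\el)\qquad\text{and}\qquad\prod_pH_p(\G,HH_m(M)_\el),
$$
naturally in $M$. In both assertions the map in question is therefore a quasi-isomorphism on all layers. By the five lemma it is a quasi-isomorphism on all levels of the towers, and hence on their inverse limits.
\end{proof}

It remains to see that the dimension hypothesis is necessary.

\begin{prop}\label{sharp}
If $\G$ does not have finite homological dimension, there exists a commutative locally unital $\G$-algebra $A$ such that $\mu_A$ is not surjective.
\end{prop}

\begin{proof}
Taking a direct sum, we find a $\G$-module with nonzero homology in infinitely many degrees. Write it as a quotient of a direct sum of copies of $\DG$, and let $N$ be the kernel. By dimension shifting, $H_p(\G,N)\neq0$ for infinitely many $p$.

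For $n\in N$ the set $\{x\in X\mid n_x\neq0\}$ is the range of the union of the supports of finitely many elements of $\DG$. It is therefore compact and open. Consequently the \'etale space of the sheaf $N$ is a Hausdorff bundle of abelian groups over $X$, whose zero section is open and closed. Let $A$ be the convolution algebra of this bundle. It is a commutative locally unital $\G$-algebra, and $A_x$ is the group algebra of the additive group $N_x$. We denote its basis elements by $[n]$.

Put $V=N\otimes_{\mathbb{Q}}\C$, with scalars acting on the second factor. Let $\Lambda^j$ be the $\G$-module with stalks $A_x\otimes\bigwedge^jV_x$, viewed as an AYD-module supported on $X\subseteq\G_{ad}$. These stalks are the K\"ahler forms of $A_x$. We make $\Lambda$ a paramixed complex by setting
$$
b=0,\qquad B([n]\otimes\omega)=[n]\otimes n\wedge\omega .
$$
The formula
$$
[n_0]d[n_1]\cdots d[n_j]\mapsto\frac1{j!}[n_0+\cdots+n_j]\otimes n_1\wedge\cdots\wedge n_j,
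$$
with $n_0=0$ for forms without a leading coefficient, defines a morphism $\Omega_\G(A)|_X\rightarrow\Lambda$. Each $A_x$ is a directed union of Laurent polynomial rings, so this is a Hochschild equivalence by the Hochschild-Kostant-Rosenberg theorem \cite[Theorem 3.4.4]{Lo}. Together with Lemma \ref{morita} we get a Hochschild equivalence $\M(A)|_X\rightarrow\Lambda$. Note that $\M(A)|_X$ is a direct summand of $\M(A)$, since $X$ is open and closed in $\G_{ad}$.

Taking the coefficient of $[0]$ is a map of sheaves, because the zero section is open and closed. The operator $B$ preserves the grading by $N_x$ and vanishes on the part of degree $0$. Hence $[0]\otimes V\subseteq\Lambda^1$ is a direct summand of the paramixed complex $\Lambda$. By Lemma \ref{compare} and \eqref{eq:resolution}, the map $\mu_A$ thus has a direct summand which is, up to a shift of parity, the inclusion
$$
\bigoplus_pH_p(\G,V)\rightarrow\prod_pH_p(\G,V).
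$$
The bar complex depends only on the underlying equivariant sheaf of abelian groups, so $H_p(\G,V)\cong H_p(\G,N)\otimes_{\mathbb{Q}}\C$. Infinitely many of these groups are nonzero, and the inclusion is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\G$ has finite homological dimension then Lemma \ref{compare} applies to every paramixed complex, so $\mu_A$ is an isomorphism for all $A$. The converse is Proposition \ref{sharp}. This proves (1).

Let $A$ be proper and locally unital. Then $HH_j(\M(A))_\el=HH_j(\M(A))$ is flat by Lemma \ref{properHH}, so $\mu_A$ is an isomorphism by Lemma \ref{compare}. Both sides of $\mu_A$ are split exact, and by \eqref{eq:properext} the same conclusion holds for every proper $A$. In both cases of (2) the hyperbolic part vanishes by Proposition \ref{hypvanish}. The exact sequence of Theorem \ref{descent} now yields (2).

Finally, $\M(R)\rightarrow\Omega_\G(R)\rightarrow\OG[0]$ are Hochschild equivalences. For the first map this is Lemma \ref{morita}, and on stalks the second is the projection $\Omega(\C)\rightarrow\C$. Hence (3) follows from Lemma \ref{compare} and \eqref{eq:resolution}.
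\end{proof}

Let us show how the theorem of Pagliuca and Voigt is recovered.

\begin{corol}
Let $\G$ be proper with paracompact orbit space $Z$. Write $Z$ as a disjoint union of compact open sets $Z_i$, and let $\G_i$ and $A_i$ be the restrictions of $\G$ and of a $\G$-algebra $A$ over $Z_i$. Then
$$
HP^\G_*(\cc(\G^{(0)}),A)\cong\prod_iHP_*(A_i\rtimes\G_i)\cong HP_*^{\cc(Z)}(\cc(Z),A\rtimes\G),
$$
where the last group is the equivariant theory of the space $Z$, regarded as a groupoid.
\end{corol}

\begin{proof}
By Lemma \ref{dimzero} for $W=X$, the left hand side is the homology of $\Hom_{A(\G)}(\OG[0],\theta\M(A))$. This complex is the product of the corresponding complexes for the $\G_i$. The unit space of $\G_i$ is a finite universal proper $\G_i$-complex, and every $\G_i$-algebra is proper. Hence Theorem \ref{main}(2) identifies the homology of the $i$-th factor with $HP_*(A_i\rtimes\G_i)$. This proves the first isomorphism. The second is the first one, applied to the groupoid $Z$ and the algebra $A\rtimes\G$.
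\end{proof}

We end with two families of groupoids, in general not proper, for which Theorem \ref{main}(2) holds with arbitrary coefficients.

Let $\G=\Gamma\ltimes X$ for a discrete group $\Gamma$. Comparing bar complexes gives $H_p(\G,M)=H_p(\Gamma,M)$, so $\G$ has finite homological dimension if $\Gamma$ has finite rational homological dimension. Suppose that every $h\in\Gamma$ of infinite order has nonzero image under some homomorphism from its centraliser to $\C$. The action groupoid of the conjugacy class of $h$ is equivalent to this centraliser, so these homomorphisms extend and pull back to a translation cocycle for $\G$. Both conditions hold for $\Z^k$. They also hold for hyperbolic groups, by the Rips complex and by the transfer from the centraliser of $h$ to its finite index subgroup $\langle h\rangle$.

Next let $\G=\{(x,m-n,y)\mid\sigma^mx=\sigma^ny\}$ be the Deaconu-Renault groupoid of an action $\sigma$ of $\mathbb{N}^k$ on $X$ by local homeomorphisms. The canonical homomorphism $\G\rightarrow\Z^k$, followed by an embedding $\Z^k\rightarrow\C$, gives a translation cocycle. The skew product $\G\ltimes(X\times\Z^k)$ is the directed union, over $l\in\Z^k$, of the proper open subgroupoids defined by $a,b\leq l$ and $\sigma^{l-a}x=\sigma^{l-b}y$. By the bar complex and Lemma \ref{flat}, its modules have no higher $\G$-homology. Tensoring with the Koszul complex of $\C[\Z^k]$ gives every $\G$-module a resolution of length $k$ by such modules. Hence $\G$ has homological dimension at most $k$. This class contains the groupoids of one-sided shifts of finite type and their finite products.

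\end{document}
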